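\documentclass{article}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\A}{\mathbb{A}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\g}{\mathfrak{g}}
\newcommand{\p}{\mathfrak{p}}
\newcommand{\fa}{\mathfrak{a}}
\newcommand{\fk}{\mathfrak{k}}
\newcommand{\fn}{\mathfrak{n}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\GL}{\mathrm{GL}}
\newcommand{\SL}{\mathrm{SL}}
\newcommand{\SO}{\mathrm{SO}}
\newcommand{\Sp}{\mathrm{Sp}}
\newcommand{\Ind}{\operatorname{Ind}}
\newcommand{\Sym}{\operatorname{Sym}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\sgn}{\operatorname{sgn}}
\newcommand{\diag}{\operatorname{diag}}
\newcommand{\vep}{\varepsilon}

\numberwithin{equation}{section}
\theoremstyle{plain}
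\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{rem}[thm]{Remark}

\title{A short proof of the structure theorem for automorphic forms
generating large discrete series representations of $\Sp_4(\R)$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Horinaga and Narita described the non-cuspidal automorphic forms on $\Sp_4(\A_\Q)$ whose archimedean type is a large discrete series representation.
We derive their theorem from a two-term recurrence on the minimal $K$-type and a boundedness argument on $\SL_2$.
We also correct the sign condition for the minimal parabolic subgroup.
\end{abstract}

\section{Introduction}

Holomorphic Siegel modular forms of large weight are built from cusp forms.
For even $k>2n$, a form of weight $k$ for $\Sp_{2n}(\Z)$ is in a unique way the sum of a cusp form and of Eisenstein series attached to cusp forms of degrees $0,\dots,n-1$ (cf.~\cite[Chap.~II]{Kli}).
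Horinaga \cite{Hor} extended this to nearly holomorphic forms, and Horinaga and Narita \cite{HN} found the counterpart for the large discrete series of $\Sp_4(\R)$.
The purpose of this paper is to give a short proof of the latter result.

Let us recall the setting.
Fix integers $p>q>0$.
The large discrete series representations $\cD_\lambda$ with infinitesimal character $(p,q)$ have Harish-Chandra parameters $\lambda=(p,-q)$ (type II) and $\lambda=(q,-p)$ (type III).
Write $\cL_\lambda$ for the span of the automorphic forms on $\Sp_4(\A)$ which generate $\cD_\lambda$.
It is the direct sum of subspaces $\cL_{\lambda,(M,\pi,\nu)}$ indexed by cuspidal supports.
Here $M$ is a Levi subgroup, $\pi$ is a cuspidal representation of $M(\A)$ trivial on the connected real split center, and $\nu$ is an exponent with dominant real part.
For the Siegel parabolic subgroup $P_S$ the result reads as follows, where $\cD_k$ is the discrete series of $\GL_2(\R)$ of weight $k$.

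\begin{thm}
Let $M=\GL_2$.
\begin{enumerate}
\item The space $\cL_{\lambda,(M,\pi,\nu)}$ vanishes unless $(\pi_\infty,\nu)$ is
$(\cD_{p-q+1},\frac{p+q}{2})$ or $(\cD_{p+q+1},\frac{p-q}{2})$.
\item In both cases, if $\nu>3/2$, taking the constant term along $P_S$ gives
\[
\cL_{\lambda,(M,\pi,\nu)}\cong
\Bigl(\bigotimes_{v<\infty}\Ind_{P_S(\Q_v)}^{\Sp_4(\Q_v)}\bigl(|\det|^{\nu}\otimes\pi_v\bigr)\Bigr)\otimes\cD_\lambda .
\]
\end{enumerate}
\end{thm}

Theorem \ref{main} treats the three proper parabolic subgroups and both types together.
It gives \cite[Theorems 6.9--6.14]{HN} in the same ranges of parameters, with one necessary change.
For the minimal parabolic subgroup, \cite{HN} asserts that only one pair of archimedean sign characters contributes.
In fact two pairs do, and we prove the isomorphism for both (Remark \ref{correction}).

The proof in \cite{HN} analyzes each parabolic subgroup by its own special functions.
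It solves two systems of differential equations for degenerate Whittaker functions, one of them by confluent hypergeometric functions.
It also uses Hirano's Fourier--Jacobi type spherical functions \cite{Hir}, Mui\'c's composition series of induced representations \cite{Mui}, and Yamashita's embedding theorem \cite{Yam}.
We need none of these.
About $\cD_\lambda$ we quote only its infinitesimal character and its $K$-types.
The point is that one recurrence lists the embeddings of $\cD_\lambda$ into principal series, and that the answer for both maximal parabolic subgroups can be read off from this list.
Globally, we use the decomposition by cuspidal support, which the statement presupposes, and absolutely convergent Eisenstein series.

Several ideas are taken from earlier work.
The plan of inverting the constant term by an Eisenstein series is that of \cite{HN}.
Describing a discrete series by first order relations on its minimal $K$-type is due to Schmid \cite{Sch} and Hotta--Parthasarathy \cite{HP}, and its use for finding embeddings is due to Yamashita \cite{Yam}; we prove the case we need directly.
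Our recurrence is an algebraic form of the system solved in \cite[Theorem 5.7]{HN}, which comes from Oda \cite{Oda}, and the embeddings found in \S\ref{emb} appear in \cite{Mui,HN}.
The global step could also be approached through Franke's filtration \cite{Fra}, made explicit for $\Sp_4$ by Grbac and Grobner \cite{GG}.
That filtration rests on Langlands' construction of the residual spectrum (see \cite{Heg} for a direct treatment of level one forms on the upper half-plane).
Here Lemma \ref{bounded} suffices.

\section{Notation}

\subsection{Symplectic groups}

Let $\A$ be the ad\`ele ring of $\Q$, and let $G=\Sp_4$ be defined by the form
$\left(\begin{smallmatrix}0&1_2\\-1_2&0\end{smallmatrix}\right)$.
The minimal parabolic subgroup $P_0$ has Levi factor $\{\diag(a_1,a_2,a_1^{-1},a_2^{-1})\}$.
The complex Lie algebra $\fn$ of its unipotent radical $N_0$ consists of the matrices
$\left(\begin{smallmatrix}A&S\\0&-{}^tA\end{smallmatrix}\right)$
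with $A$ strictly upper triangular and $S$ symmetric.
The other proper standard parabolic subgroups are $P_S$, with Levi factor $\{\diag(A,{}^tA^{-1})\}\cong\GL_2$, and $P_J$, with Levi factor $\GL_1\times\SL_2$.
The last $\SL_2$ acts on the second and fourth coordinates.

Let $P=MN$ be one of $P_S,P_J,P_0$.
Let $A_P^\infty$ be the identity component of the center of $M(\R)$, let $\fa_P$ be its Lie algebra, and let $H_P\colon G(\A)\to\fa_P$ be the usual logarithmic height.
In the three cases, an exponent $\nu\in\fa_{P,\C}^*$ stands for the character
\[
|\det|^\nu,\qquad |a_1|^\nu,\qquad |a_1|^{\nu_1}|a_2|^{\nu_2},
\]
and $\rho_P$ equals $3/2$, $2$, and $\rho=(2,1)$, respectively.
The group $W(M)=N_G(M)/M$ acts on exponents as $\{\pm1\}$ if $P$ is maximal, and by signed permutations if $P=P_0$.

For a representation $\sigma$ of $M(\R)$ trivial on $A_P^\infty$, we write $I_P(\sigma,\nu)$ for the Harish-Chandra module obtained by normalized induction from the twist of $\sigma$ by $\nu$.
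We use the same notation over $\Q_v$ and $\A$.
For $P_0(\R)$ we simply write $I(\mu,\nu)$, where $\mu=(\mu_1,\mu_2)$ and $\mu_1,\mu_2\in\{1,\sgn\}$.

\subsection{Real symplectic groups}

We identify the maximal compact subgroup $K$ of $G(\R)$ with $\mathrm U(2)$ by
$\left(\begin{smallmatrix}A&B\\-B&A\end{smallmatrix}\right)\mapsto A+iB$.
The complexified Lie algebra of $G(\R)$ is $\g=\fk\oplus\p$ with $\p=\p^+\oplus\p^-$.
The spaces $\fk\cong\mathfrak{gl}_2(\C)$ and $\p^\pm$ consist of the matrices
\[
\kappa(Z)=\frac12\begin{pmatrix}Z-{}^tZ&-i(Z+{}^tZ)\\ i(Z+{}^tZ)&Z-{}^tZ\end{pmatrix},
\qquad
\xi_\pm(S)=\begin{pmatrix}S&\pm iS\\ \pm iS&-S\end{pmatrix}\quad(S={}^tS).
\]
With the $2\times2$ matrix units $E_{rs}$, put $K_{rs}=\kappa(E_{rs})$, $H_r=\diag(E_{rr},-E_{rr})$, and
\begin{align*}
X_0&=\xi_+(E_{22}),& X_1&=\tfrac12\xi_+(E_{12}+E_{21}),& X_2&=\xi_+(E_{11}),\\
Y_0&=\xi_-(E_{11}),& Y_1&=-\tfrac12\xi_-(E_{12}+E_{21}),& Y_2&=\xi_-(E_{22}).
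\end{align*}
Let $x,y$ be the standard basis of $\C^2$, and let $V_e=\Sym^e\C^2$ be the space of forms of degree $e$ in $x,y$.
An element $u\in\mathrm U(2)$ sends $\xi_+(S)$ to $\xi_+(uS\,{}^tu)$ and $\xi_-(S)$ to $\xi_-(\bar uS\,{}^t\bar u)$.
Hence $X_r\mapsto x^ry^{2-r}$ and $Y_r\mapsto x^ry^{2-r}$ define $K$-isomorphisms
$\p^+\cong V_2$ and $\p^-\cong V_2\otimes\det^{-2}$.

For $S=Z+{}^tZ$ we have
\[
\xi_+(S)-2\kappa(Z)=2\begin{pmatrix}{}^tZ&iS\\0&-Z\end{pmatrix},\qquad
\xi_-(S)+2\kappa(Z)=2\begin{pmatrix}Z&-iS\\0&-{}^tZ\end{pmatrix}.
\]
Taking matrix units for $Z$, we obtain the following congruences modulo $\fn$:
\begin{equation}\label{iwasawa}
\begin{aligned}
X_0&\equiv H_2+K_{22},&\quad X_1&\equiv K_{21},&\quad X_2&\equiv H_1+K_{11},\\
Y_0&\equiv H_1-K_{11},& Y_1&\equiv K_{12},& Y_2&\equiv H_2-K_{22}.
\end{aligned}
\end{equation}

\section{Representations of real groups}

\subsection{Representations of $\SL_2(\R)$ and $\GL_2(\R)$}

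A vector has weight $k$ if
$\left(\begin{smallmatrix}\cos\theta&\sin\theta\\-\sin\theta&\cos\theta\end{smallmatrix}\right)$
acts on it by $e^{ik\theta}$.
We use the following classical facts (cf.~\cite[\S\S2.5--2.6]{Bum}, \cite[Chaps.~II and XVI]{Kna}), in which $n$ is a positive integer.

\begin{itemize}
\item[(R1)] Every irreducible Harish-Chandra module embeds into a principal series.

\item[(R2)] The discrete series $\cD^\pm_{n+1}$ of $\SL_2(\R)$ is the span of the weights $\pm(n+1),\pm(n+3),\dots$ in $\Ind(\sgn^{n+1}|\cdot|^n)$.
It does not embed into $\Ind(\sgn^{n+1}|\cdot|^{-n})$.

\item[(R3)] Suppose $\nu_1-\nu_2=n$ and $\mu_1\mu_2=\sgn^{n+1}$.
In the principal series $\Ind(\mu_1|\cdot|^{\nu_1}\boxtimes\mu_2|\cdot|^{\nu_2})$ of $\GL_2(\R)$, the weights $k$ with $|k|>n$ span $|\det|^{(\nu_1+\nu_2)/2}\otimes\cD_{n+1}$.
The quotient is finite dimensional, and is the only irreducible submodule of $\Ind(\mu_2|\cdot|^{\nu_2}\boxtimes\mu_1|\cdot|^{\nu_1})$.

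\item[(R4)] An infinite dimensional irreducible unitary representation of $\SL_2(\R)$ (resp.\ $\GL_2(\R)/\R_{>0}$) with the infinitesimal character of $\cD^+_{n+1}$ (resp.\ $\cD_{n+1}$) is $\cD_{n+1}^\pm$ (resp.\ $\cD_{n+1}$).
\end{itemize}

\subsection{Large discrete series representations of $G(\R)$}\label{large}

Put $\vep=+$ if $\lambda=(p,-q)$ and $\vep=-$ if $\lambda=(q,-p)$.
Conjugation by $\diag(-1,-1,1,1)$ acts on $K$ by complex conjugation, so it exchanges the two representations $\cD_\lambda$.
It preserves the standard parabolic subgroups, fixes the Levi factor of $P_S$ pointwise, and exchanges $\cD_k^+$ and $\cD_k^-$ on the Levi factor of $P_J$.
Therefore we may and do assume $\lambda=(p,-q)$ in this subsection and in the proofs of \S\ref{emb}.

Let $\tau_\eta=V_{\eta_1-\eta_2}\otimes\det^{\eta_2}$ be the $K$-type of highest weight $\eta$, and put $\Lambda=(p+1,-q)$.
By Blattner's formula \cite{HS}, the multiplicity of $\tau_\eta$ in $\cD_\lambda$ is
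$\mathcal P(\eta-\Lambda)-\mathcal P((\eta_2-1,\eta_1+1)-\Lambda)$.
Here $\mathcal P$ is the partition function of the non-compact roots $(2,0),(1,1),(0,-2)$ which are positive on $\lambda$.
These roots $\beta$ all satisfy $\beta_1\ge\beta_2$, so the second term is zero and
\begin{equation}\label{blattner}
\cD_\lambda|_K\cong\bigoplus_{a,b,n\ge0}\tau_{\Lambda+a(2,0)+b(1,1)+n(0,-2)} .
\end{equation}

Put $d=p+q+1$.
The minimal $K$-type $\tau=\tau_\Lambda=V_d\otimes\det^{-q}$ has the basis $v_j=x^jy^{d-j}$ $(0\le j\le d)$, and
\begin{equation}\label{action}
\begin{aligned}
K_{11}v_j&=(j-q)v_j,&\qquad K_{12}v_j&=(d-j)v_{j+1},\\
K_{22}v_j&=(p+1-j)v_j,& K_{21}v_j&=jv_{j-1}.
\end{aligned}
\end{equation}
Let $R\subset\p\otimes\tau$ be the span of the vectors
\begin{gather}
Y_0\otimes v_{j+1}-Y_1\otimes v_j,\qquad Y_1\otimes v_{j+1}-Y_2\otimes v_j\qquad(0\le j\le d-1),\label{relY}\\
X_2\otimes v_j-2X_1\otimes v_{j+1}+X_0\otimes v_{j+2}\qquad(0\le j\le d-2).\label{relX}
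\end{gather}
The vectors \eqref{relY} span the kernel of the multiplication $V_2\otimes V_d\to V_{d+2}$.
The vectors \eqref{relX} span $(x\otimes y-y\otimes x)^2(1\otimes V_{d-2})$.
Thus $R$ is $K$-stable, and by the Clebsch--Gordan rule its highest weights are $\Lambda-(1,1)$, $\Lambda-(2,0)$ and $\Lambda-(0,-2)$.

\begin{lem}\label{presentation}
The quotient $U$ of $\cU(\g)\otimes_{\cU(\fk)}\tau$ by the submodule generated by $R$ is isomorphic to $\cD_\lambda$.
\end{lem}

\begin{proof}
No $K$-type of $R$ occurs in \eqref{blattner}, so $U$ maps onto $\cD_\lambda$.
By the Poincar\'e--Birkhoff--Witt theorem, the graded module of $U$ is a quotient of
\[
F=(\Sym(\p)\otimes\tau)/\Sym(\p)R.
\]
The multiplicities in \eqref{blattner} are finite, so it is enough to show that $F$ has these same multiplicities.

Consider a monomial $Y_{r_1}\cdots Y_{r_n}\otimes v_j$.
The relations \eqref{relY} move a unit between $j$ and any one index $r_s$, and two such moves transfer a unit between any two indices $r_s$.
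So the class of the monomial depends only on $r_1+\dots+r_n+j$.
Hence multiplication of forms identifies $\Sym^n(\p^-)\otimes\tau$ modulo \eqref{relY} with
$V_{d+2n}\otimes\det^{-q-2n}=\tau_\eta$, where $\eta=\Lambda+n(0,-2)$.

The relations \eqref{relX} now become the multiples of $X_2y^2-2X_1xy+X_0x^2$ in the polynomial ring $\C[X_0,X_1,X_2,x,y]$.
Multiplication by this element is injective.
So the part of $F$ of degree $m$ in $\p^+$ and $n$ in $\p^-$ is the cokernel of an injection
\[
\Sym^{m-1}(\p^+)\otimes\tau_{\eta+(0,2)}\longrightarrow\Sym^m(\p^+)\otimes\tau_\eta .
\]
For any $\zeta\in\Z^2$, let $\chi_\zeta$ be the virtual character of $K$ given by Weyl's formula.
The target has character
$\sum_{a+b+c=m}\chi_{\eta+a(2,0)+b(1,1)+c(0,2)}$,
and the source accounts for exactly the terms with $c\ge1$.
The terms with $c=0$, summed over $m$ and $n$, give \eqref{blattner}.
\end{proof}

\section{Embeddings into parabolically induced representations}\label{emb}

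\subsection{Induction from $P_0$}

\begin{prop}\label{borel}
The space $\Hom_{(\g,K)}(\cD_\lambda,I(\mu,\nu))$ is one dimensional in the following cases, and zero otherwise:
\begin{enumerate}
\item $\nu=(p,q)$ or $(p,-q)$, and $\mu_1\mu_2=\sgn^{p+q+1}$;
\item $\nu=(q,p)$ and $\mu=(\sgn^q,\sgn^{p+1})$.
\end{enumerate}
\end{prop}

\begin{proof}
A $K$-map $T\colon\tau\to I(\mu,\nu)$ is determined by the linear form $\ell(v)=T(v)(1)$.
Put $c_j=\ell(v_j)$ and $c_{d+1}=0$.
By Frobenius reciprocity, the only constraint on $\ell$ is that $c_j=0$ unless
\begin{equation}\label{parity}
\mu=(\sgn^{j-q},\sgn^{p+1-j}).
\end{equation}
By Lemma \ref{presentation}, $T$ extends to $\cD_\lambda$ exactly when $X\otimes v\mapsto X\cdot T(v)$ kills $R$.
As $R$ is $K$-stable and $G(\R)=P_0(\R)K$, this can be tested at the identity of $G(\R)$.
There, derivatives along $\fn$ vanish, and $H_1,H_2$ act by $\nu_1+2,\nu_2+1$.
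By \eqref{iwasawa} and \eqref{action}, the three families of relations become
\begin{align}
(\nu_1-p)\,c_{j+1}&=0&&(0\le j\le d-1),\tag{$A_j$}\\
(p-\nu_2-j)\,c_j+(p+q-j)\,c_{j+2}&=0&&(0\le j\le d-1),\tag{$B_j$}\\
(\nu_1-q-j)\,c_j+(p+\nu_2-j)\,c_{j+2}&=0&&(0\le j\le d-2).\tag{$C_j$}
\end{align}

If $\nu_1\ne p$, only $c_0$ can be non-zero.
By $(B_0)$ and $(C_0)$, a non-zero solution exists exactly when $\nu=(q,p)$, and \eqref{parity} gives case 2.

If $\nu_1=p$, the infinitesimal character forces $\nu_2=\pm q$.
For $\nu_2=-q$ the system is equivalent to
\begin{equation}\label{minus}
c_j+c_{j+2}=0\qquad(0\le j\le d-2).
\end{equation}
For $\nu_2=q$ it consists of
\begin{equation}\label{plus}
(p-q-j)\,c_j+(p+q-j)\,c_{j+2}=0\qquad(0\le j\le d-2)
\end{equation}
and of $(B_{d-1})$, which says $c_{p+q}=0$.
The last equation is redundant, since \eqref{plus} for $j=p-q,p-q+2,\dots$ gives
\begin{equation}\label{stop}
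c_{p-q+2}=c_{p-q+4}=\dots=c_{p+q}=0 .
\end{equation}
In both \eqref{minus} and \eqref{plus}, the values $c_0,c_1$ are free and determine the rest.
So each parity of $j$ carries one solution up to scalars, and \eqref{parity} gives case 1.
\end{proof}

\subsection{Induction from $P_S$ and $P_J$}

\begin{prop}\label{maximal}
Let $P=MN$ be $P_J$ or $P_S$, and let $\sigma$ be an infinite dimensional irreducible unitary representation of $M(\R)/A_P^\infty$.
The space $\Hom_{(\g,K)}(\cD_\lambda,I_P(\sigma,\nu))$ is one dimensional if $(\sigma,\nu)$ is
\begin{align*}
&(\sgn^q\boxtimes\cD^\vep_{p+1},\,q)\quad\text{or}\quad(\sgn^p\boxtimes\cD^\vep_{q+1},\,p)&&\text{for }P=P_J,\\
&(\cD_{p-q+1},\tfrac{p+q}2)\quad\text{or}\quad(\cD_{p+q+1},\tfrac{p-q}2)&&\text{for }P=P_S,
\end{align*}
and it is zero otherwise.
\end{prop}

\begin{proof}
By (R1) and induction in stages, $I_P(\sigma,\nu)$ lies in some $I(\mu,\nu')$.
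Hence the dimension is at most one, and it is zero unless $\nu'$ is one of the three exponents in Proposition \ref{borel}.
These are regular and integral, so by (R4) we may assume that $\sigma$ is in the discrete series.
We then choose the inclusion $I_P(\sigma,\nu)\subset I(\mu,\nu')$ given by (R2) or (R3).
It remains to decide when the embedding $T\colon\cD_\lambda\to I(\mu,\nu')$, with linear form $\ell$, lands in $I_P(\sigma,\nu)$.

Let $v\in\tau$ be a weight vector for $\SO(2)\subset M(\R)$.
The restriction of $T(v)$ to $M(\R)$ has the same weight, and it vanishes exactly when $\ell(v)=0$.
Moreover $T(v)(mk)=T(kv)(m)$ for $k\in K$, and $\tau$ generates $\cD_\lambda$.
Since $\sigma$ is cut out of its principal series by its weights, we conclude that
\emph{$T$ lands in $I_P(\sigma,\nu)$ if and only if $\ell$ kills the weight vectors of $\tau$ whose weights do not occur in $\sigma$.}

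Let $P=P_J$ and $\sigma=\mu_1\boxtimes\cD^\pm_{n+1}$, so that $\nu'=(\nu,n)$ and $\mu_2=\sgn^{n+1}$.
The weight of $v_j$ is $p+1-j$.
As $n>0$, Proposition \ref{borel} leaves two possibilities.
\begin{itemize}
\item $\nu'=(q,p)$ and $\mu_1=\sgn^q$. Then $\ell$ is supported on $v_0$, which has weight $p+1$.
\item $\nu'=(p,q)$ and $\mu_1=\sgn^p$. By \eqref{parity} and \eqref{stop}, $\ell$ is supported on $v_{p-q},v_{p-q-2},\dots$, which have weights $q+1,q+3,\dots$.
\end{itemize}
In both cases the criterion holds for $\cD^+_{n+1}$ and fails for $\cD^-_{n+1}$.

Let $P=P_S$ and $\sigma=\cD_{n+1}$, so that $\nu'=(\nu+\frac n2,\nu-\frac n2)$.
Again there are two possibilities, and in both we may take $\mu=(\sgn^p,\sgn^{q+1})$.
\begin{itemize}
\item $\nu'=(p,-q)$. By \eqref{minus}, $\ell$ kills all multiples of $x^2+y^2$.
So it kills the weight vectors $(x+iy)^a(x-iy)^{d-a}$ with $0<a<d$.
The two remaining weights are $\pm d=\pm(n+1)$, and the criterion holds.
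\item $\nu'=(p,q)$. By (R3), the quotient $I(\mu,\nu')/I_P(\sigma,\nu)$ embeds into $I((\sgn^{q+1},\sgn^p),(q,p))$.
By Proposition \ref{borel}, $\cD_\lambda$ has no non-zero map to this module.
So $T$ lands in $I_P(\sigma,\nu)$.\qedhere
\end{itemize}
\end{proof}

\subsection{Absence of logarithmic terms}

We regard $\C[\fa_P]\otimes I_P(\sigma,\nu)$ as the $(\g,K)$-module spanned by the functions $r(H_P(g))f(g)$, with $r$ a polynomial and $f\in I_P(\sigma,\nu)$.
The next lemma is a standard consequence of regularity (cf.~\cite{CO}).

\begin{lem}\label{nolog}
Let $P\in\{P_S,P_J,P_0\}$, and let $\sigma$ be irreducible.
Every vector in $\C[\fa_P]\otimes I_P(\sigma,\nu)$ with infinitesimal character $(p,q)$ lies in $I_P(\sigma,\nu)$.
\end{lem}

\begin{proof}
By (R1) we may view the vector as a scalar function $f$ on $N_0(\R)\backslash G(\R)$.
For $r=1,2$ put $\partial_rf(g)=\frac{d}{dt}f(e^{tH_r}g)|_{t=0}-\rho_rf(g)$.
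On such functions the center of $\cU(\g)$ acts, through the Harish-Chandra isomorphism, by the Weyl invariant polynomials in $\partial_1,\partial_2$.
Hence $(\partial_1^2+\partial_2^2)f=(p^2+q^2)f$ and $\partial_1^2\partial_2^2f=p^2q^2f$, and so
\[
(\partial_r^2-p^2)(\partial_r^2-q^2)f=0\qquad(r=1,2).
\]
The roots $\pm p,\pm q$ are distinct, so $f$ is a sum of joint eigenfunctions of $\partial_1,\partial_2$.
Thus $A_P^\infty$ acts semisimply on the span of the left $A_P^\infty$-translates of $f$, and the polynomial part of $f$ is constant.
\end{proof}

\section{Automorphic forms}

\subsection{Constant terms and Eisenstein series}

Let $\cA(G)$ be the space of automorphic forms on $G(\Q)\backslash G(\A)$, finite under $K_\A=K\times\prod_{v<\infty}G(\Z_v)$.
The constant term of $\varphi$ along $P=MN$ is $\varphi_P(g)=\int_{N(\Q)\backslash N(\A)}\varphi(ng)\,dn$.

A cuspidal datum is a triple $(M,\pi,\nu)$, where $\pi$ is an irreducible cuspidal automorphic representation of $M(\A)/A_P^\infty$ and $\nu\in\fa_{P,\C}^*$.
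Data are taken up to $W(M)$, and we choose $\mathrm{Re}\,\nu$ in the closed dominant chamber.
The notation of \cite{HN} suppresses $\nu$.
From now on $P\neq G$.

The representation $\pi_\infty$ is unitary.
For maximal $P$ it is generic, hence infinite dimensional.
By multiplicity one for $\GL_2$ and $\SL_2$ \cite{JL,Ram}, $\pi$ is its own isotypic space of cusp forms.
This realizes $I_P(\pi,\nu)\cong\bigotimes_vI_P(\pi_v,\nu)$ as a space of functions on $N(\A)M(\Q)\backslash G(\A)$.
No two standard parabolic subgroups of $G$ are associate, so the general theory takes the following form.

\begin{thm}[{\cite[I.3.4, II.1.5, II.1.7, III.2.6]{MW}}]\label{general}
The $G(\A_{\mathrm{fin}})\times(\g,K)$-module $\cA(G)$ is the direct sum of the space of cusp forms and of the submodules $\cA(G)_{(M,\pi,\nu)}$ of forms with cuspidal support $(M,\pi,\nu)$.
\begin{enumerate}
\item The map $\varphi\mapsto\varphi_P$ embeds $\cA(G)_{(M,\pi,\nu)}$ into
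$\sum_{w\in W(M)}\C[\fa_P]\otimes I_P(w\pi,w\nu)$.
\item If $\mathrm{Re}\,\nu-\rho_P$ is strictly dominant, the series
$E(f)(g)=\sum_{\gamma\in P(\Q)\backslash G(\Q)}f(\gamma g)$
converges absolutely and defines a homomorphism $E\colon I_P(\pi,\nu)\to\cA(G)_{(M,\pi,\nu)}$.
Its constant term is
\[
E(f)_P=f+\sum_{w\in W(M),\,w\ne1}M_wf,
\]
where $M_w\colon I_P(\pi,\nu)\to I_P(w\pi,w\nu)$ is the standard intertwining integral.
\end{enumerate}
\end{thm}

\subsection{A lemma on $\SL_2$}

Let $B$ be the upper triangular subgroup of $\SL_2$.
The following fact is classical, and its proof needs no spectral theory.

\begin{lem}\label{bounded}
Let $h$ be an automorphic form on $\SL_2(\A)$ and let $n>1$.
If $h_B(\diag(t,t^{-1})g)=t^{1-n}h_B(g)$ for all $t\in\R_{>0}$ and all $g$, then $h_B=0$.
\end{lem}

\begin{proof}
On a Siegel set, $h-h_B$ is rapidly decreasing \cite[I.2.10--I.2.12]{MW}, and $h_B$ is bounded because $t$ is bounded below.
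Hence $h$ is bounded on all of $\SL_2(\A)$, and so is its average $h_B$.
Now let $t\to0$.
\end{proof}

\subsection{Main theorem}

For a $(\g,K)$-module $V$, let $V[\lambda]$ be the sum of its submodules isomorphic to $\cD_\lambda$.
Thus $\cL_{\lambda,(M,\pi,\nu)}=\cA(G)_{(M,\pi,\nu)}[\lambda]$.
For $\varphi$ in this space, we denote by $\varphi^{\nu'}$ the component of $\varphi_P$ with exponent $\nu'$.
Recall that $(\lambda,\vep)$ is $((p,-q),+)$ or $((q,-p),-)$.

\begin{thm}\label{main}
Let $(M,\pi,\nu)$ be a cuspidal datum for $P\ne G$, and consider the table
\[
\renewcommand{\arraystretch}{1.25}
\begin{array}{c|c|c|c}
P&\pi_\infty&\nu&\text{range}\\ \hline
P_J&\sgn^q\boxtimes\cD^\vep_{p+1}&q&q>2\\
P_J&\sgn^p\boxtimes\cD^\vep_{q+1}&p&p>2\\
P_S&\cD_{p-q+1}&(p+q)/2&p+q>3\\
P_S&\cD_{p+q+1}&(p-q)/2&p-q>3\\
P_0&\sgn^{p}\boxtimes\sgn^{q+1}&(p,q)&p-q>1,\ q>1\\
P_0&\sgn^{p+1}\boxtimes\sgn^{q}&(p,q)&p-q>1,\ q>1
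\end{array}
\]
\begin{enumerate}
\item If $\cL_{\lambda,(M,\pi,\nu)}\neq0$, then $(P,\pi_\infty,\nu)$ appears in the table.
This holds for all $p>q>0$.
\item For each row, in the indicated range, $\varphi\mapsto\varphi^\nu$ is an isomorphism
\[
\cL_{\lambda,(M,\pi,\nu)}\cong\Bigl(\bigotimes_{v<\infty}I_P(\pi_v,\nu)\Bigr)\otimes\cD_\lambda
\]
of $G(\A_{\mathrm{fin}})\times(\g,K)$-modules, whose inverse is the Eisenstein series.
\item In the same ranges, $\varphi_P=\varphi^\nu$ for the first five rows.
For the last row, $\varphi_P=\varphi^\nu+M_s\varphi^\nu$, where $s(\nu_1,\nu_2)=(\nu_1,-\nu_2)$.
\end{enumerate}
\end{thm}

\begin{proof}
Write $\cL=\cL_{\lambda,(M,\pi,\nu)}$.

(1) Restricting functions to $G(\R)\times\prod_{v<\infty}G(\Z_v)$, we see that the $(\g,K)$-module $\C[\fa_P]\otimes I_P(w\pi,w\nu)$ is a direct sum of copies of $\C[\fa_P]\otimes I_P(w\pi_\infty,w\nu)$.
By Theorem \ref{general} and Lemma \ref{nolog}, the constant term therefore embeds $\cL$ into
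$\sum_wI_P(w\pi,w\nu)[\lambda]$.
Suppose $\cL\ne0$.

If $P$ is maximal, all exponents in Proposition \ref{maximal} are positive.
So only $w=1$ contributes, $(\pi_\infty,\nu)$ is in the table, and $\varphi_P=\varphi^\nu$.

If $P=P_0$, every pair $(\mu,\nu')$ in Proposition \ref{borel} has $\nu'$ conjugate to $(p,q)$ and satisfies the Weyl invariant condition $\mu_1\mu_2=\sgn^{p+q+1}$.
So $(\pi_\infty,\nu)$ is in the table, and
\begin{equation}\label{three}
\varphi_{P_0}=\varphi^{(p,q)}+\varphi^{(p,-q)}+\varphi^{(q,p)}\qquad(\varphi\in\cL).
\end{equation}

(2) By Propositions \ref{borel} and \ref{maximal}, the right-hand side is $I_P(\pi,\nu)[\lambda]$.
The last column of the table says that $\nu-\rho_P$ is strictly dominant.
Being a homomorphism, $E$ maps $I_P(\pi,\nu)[\lambda]$ into $\cL$.
We have $E(f)^\nu=f$, since $w\nu\ne\nu$ for $w\neq1$.
It remains to show that $\varphi^\nu=0$ implies $\varphi=0$.
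For maximal $P$ this follows from $\varphi_P=\varphi^\nu$.

Let $P=P_0$ and $\varphi^{(p,q)}=0$.
Take for $(Q,\nu',\nu'',n)$ either
\[
(P_J,\ (p,-q),\ (q,p),\ q)\qquad\text{or}\qquad(P_S,\ (q,p),\ (p,-q),\ p-q).
\]
In both cases $n>1$, and there is $a\in A_Q^\infty$ with $a^{\nu'}\ne a^{\nu''}$.
For $k\in K_\A$, define an automorphic form on the subgroup $\SL_2(\A)$ of the Levi factor of $Q$ by
\[
h(m)=\varphi_Q(amk)-a^{\nu''+\rho}\varphi_Q(mk).
\]
By \eqref{three}, its constant term is
$h_B(m)=(a^{\nu'+\rho}-a^{\nu''+\rho})\,\varphi^{\nu'}(mk)$,
which transforms under $\diag(t,t^{-1})$ by $t^{1-n}$.
Lemma \ref{bounded} gives $\varphi^{\nu'}(k)=0$ for all $k$, that is, $\varphi^{\nu'}=0$.
So all three terms of \eqref{three} vanish, and $\varphi=0$.

(3) Only $P=P_0$ is left.
Write $\varphi=E(f)$.
The last two terms of \eqref{three} are $M_wf$ for the two simple reflections $w$.
These operators are induced from the intertwining operators of the Levi factors of $P_J$ and $P_S$.
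By Propositions \ref{borel} and \ref{maximal}, the only submodule $\cD_\lambda$ of $I(\pi_\infty,(p,q))$ lies in $I_{P_S}(\cD_{p-q+1},\frac{p+q}2)$.
For the fifth row it also lies in $I_{P_J}(\sgn^p\boxtimes\cD^\vep_{q+1},p)$.
The operators of the Levi factors kill these discrete series, which by (R2) and (R3) do not embed into the targets.
Hence $\varphi^{(q,p)}=0$ for both rows, and $\varphi^{(p,-q)}=0$ for the fifth.
\end{proof}

\begin{rem}\label{correction}
The first four rows are \cite[Theorems 6.9--6.12]{HN}.
The isomorphism in \cite[Theorems 6.13(2), 6.14(2)]{HN} is stated for the sixth row, while the proof given there arrives at the fifth.
(The hypothesis $\lambda_2>1$ in Theorem 6.13 has to be read as $-\lambda_2>1$.)
Part (1) of those two theorems asserts that only one of these rows occurs.
This is not correct, since Hecke characters of either sign exist and Theorem \ref{main}(2) gives a non-zero space for each row.

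The argument in \cite{HN} which discards a row takes the $\SL_2(\R)$-module generated by $\varphi_{P_J}$ to be a discrete series.
For the sixth row it is a multiple of the irreducible non-unitary principal series $\Ind(\sgn^q|\cdot|^q)$.
The theorem of Hirano used there concerns unitary representations and does not detect this module.
\end{rem}

\begin{rem}
For the sixth row, the term $M_s\varphi^\nu$ is non-zero whenever $\varphi\ne0$.
Indeed, as $q>1$, the relevant principal series of $\SL_2(\Q_v)$ is irreducible at every place, so $M_s$ is injective.
For this row the isomorphism induced by the constant term must therefore be understood as $\varphi\mapsto\varphi^\nu$.
\end{rem}

\end{document}
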